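# A short proof of Behrens' theorems on filtered root invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Behrens showed that filtered root invariants detect the root invariant up to higher filtration, and that consecutive ones are linked by Adams differentials and by compositions. We derive these theorems from a single obstruction problem. One borderline case needs an extra hypothesis, which holds for $H\mathbb F_p$, $BP$ and $bo$. Without it the theorem on differentials is false. We also prove his formula for $R(\alpha_i)$ at the prime 3 without filtered root invariants.

## 1. Introduction

Mahowald's root invariant $R(\alpha)$ of a stable homotopy class $\alpha$ is its leading term in the cell filtration of the projective spectrum $P_{-\infty}$. It appears to raise chromatic height. For example, $\beta_i\in R(\alpha_i)$ when $p\ge5$ [MR, S]. To reach the small primes, Behrens [B1] introduced *filtered root invariants* $R_E^{[k]}(\alpha)$ in the $E_1$-term of the $E$-Adams spectral sequence. His three main theorems [B1, 5.1, 5.3, 5.4] relate them to $R(\alpha)$, to differentials, and to compositions. The theory is applied in [B2, Q, ZZ], and the original proof is the only one we know of.

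This paper gives a simpler proof. The filtered root invariants are the components of one lift of $\alpha$ at the corners of a staircase. Cut the lift just above a corner and call the upper part the *tail*. Try to extend the tail downward, one cell at a time, without lowering its filtration. The obstruction at any cell is a Toda bracket on the next invariant. At the first cell it is also the differential on the present invariant. At a later cell, subtracting the extended tail from $\alpha$ shows that it is a bracket on the present invariant.

The theorems on differentials and compositions thus become two cases of one argument. In [B1] they are proved separately, using four iterated pushouts, two successive liftings, Adams-filtered models of projective spectra, and a comparison of two definitions of the bracket. We need only exact sequences for unions of two subspectra.

Lemma 5.1 is the familiar anticommutativity of boundary maps, and Behrens uses a Mayer–Vietoris boundary in the same role. Related arguments appear in [May, Lemma 4.6], [Ma] and [LWX, §6]. Our contribution is to organize the proof around the tail.

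In Sections 2 and 3 we recall the definitions. In Section 4 we state the theorems and compare them with the printed ones. They are proved in Section 5. The last two sections are not used in that proof.

In Section 6 we give a direct proof of the principal application in [B1], that $(-1)^{i+1}\beta_i\in R(\alpha_i)$ for $p=3$ and $i\equiv0,1,5\pmod 9$. In Section 7 we give the counterexample in the borderline case.

**Conventions.** Spectra are $p$-local and $q=2(p-1)$. We write $P_m^n$ for the stunted $B\Sigma_p$ with cells from $m$ to $n$, and $P_m=P_m^\infty$. The letters $m,n$ denote dimensions of cells. There are cofiber sequences
$$S^m\xrightarrow{\ \iota\ }P_m\longrightarrow P_{m+1}\xrightarrow{\ \delta\ }S^{m+1},$$
and the $(-1)$-cell gives compatible maps $u_m:S^{-1}\to P_m$. Towers are modelled by inclusions, and unions are homotopy colimits. A class keeps its name under an inclusion.

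## 2. Filtered Tate spectra and root invariants

Let $E$ be a ring spectrum whose Adams spectral sequence converges. Let $X$ be a finite spectrum and $\alpha\in\pi_tX$. Let $W_s$ be the $s$-th smash power of the fiber of $S^0\to E$, and put $W_s^{s'}=W_s/W_{s'+1}$ and $W_\infty=*$. We abbreviate $W_s\wedge K\wedge X$ to $W_sK$. The *leading term* of a class in $W_s$ or $W_s^{s'}$ is its image in $W_s^s$.

For $k_1<\dots<k_l$ and $n_1<\dots<n_l$, the filtered Tate spectrum with *corners* $(k_j,n_j)$ is
$$T=\bigcup_j\ \operatorname{holim}_m W_{k_j}P_m^{n_j}.$$
It maps to $T_m=\bigcup_jW_{k_j}P_m^{n_j}$. Let $T_m^n$ be the part of $T_m$ on the cells up to $n$.

The *bifiltration* of $\alpha$ is chosen one corner at a time. Given the earlier corners, $k_j$ is maximal such that $\alpha$ lifts when $(k_j,\infty)$ is added. Then $n_j$ is minimal such that $\alpha$ lifts when $(k_j,n_j)$ and $(k_j+1,\infty)$ are added. Our $n_j$ is Behrens' $-N_j$. The proofs use only that a lift $f\in\pi_{t-1}T$ gives compatible classes $f_m\in\pi_{t-1}T_m$ mapping to $u_m\alpha$.

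Fix $i$, put $k_j=\infty$ for $j>l$, and write
$$(k,n)=(k_i,n_i),\quad(k',n')=(k_{i+1},n_{i+1}),\quad k''=k_{i+2},\quad r=k'-k,\quad r'=k''-k'.$$
The shape of the staircase gives
$$T_n\subset W_kS^n\cup W_{k'}P_n,\qquad T_{n+1}\subset W_{k'}P_{n+1}^{n'}\cup W_{k''}P_{n+1}.\tag{2.1}$$

**Definition 2.1.** Reducing $f_n$ modulo $W_{k'}$ gives $b\in\pi_{t-1}W_k^{k'-1}S^n$. Let $\beta$ be its leading term. The *filtered root invariant* $R_E^{[k]}(\alpha)$ is the set of all $\beta$, as $f$ varies. The classes given by the same $f$ at the next corner are denoted $b'$ and $\beta'$.

**Definition 2.2.** The *tail* of $f$ is the image $y\in\pi_{t-1}W_{k'}P_{n+1}$ of $f_{n+1}$. For $m\le n$, let
$$Z_m\subset\pi_{t-2}W_{k'}S^m$$
be the set of all $\delta\tilde y$, where $\tilde y\in\pi_{t-1}W_{k'}P_{m+1}$ projects to the tail of some lift $f$.

The class $\delta\tilde y$ is the obstruction to extending $\tilde y$ to $P_m$.

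## 3. The Toda bracket of a stunted projective spectrum

For $x\in\pi_*W_0S^n$, the bracket $\langle P_m^n\rangle(x)$ consists of all $\delta w$, where $w\in\pi_*W_0P_{m+1}^n$ has component $x$ on the top cell.

The bracket has *degree* $d$ if the restriction of $\delta$ to $P_{m+1}^n$ has $E$-Adams filtration $d$. Let $\tilde\delta$ be a lift of this restriction to $W_d$. The standard unital pairing $W_s\wedge W_d\to W_{s+d}$ of Adams towers gives a map $\tilde\delta_*$ raising filtration by $d$.

For $x\in E_j^{s,*}$, the bracket consists of the leading terms of all $\tilde\delta_*\gamma$, where the top component of $\gamma\in\pi_*W_s^{s+j-1}P_{m+1}^n$ represents $x$. These are the definitions of [B1, §4].

**Definition 3.1.** We say that $P_m^n$ has the *extension property* if every class in $E^m(P_m^n)$ that restricts to the unit on the bottom cell extends over $P_m$.

**Lemma 3.2.** Let $E$ be $H\mathbb F_p$, $BP$, or $bo$ at $p=2$. Then $P_m^n$ has the extension property whenever its bracket has finite degree.

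*Proof.* This is clear for $H\mathbb F_p$. For $BP$ and $bo$, no such class exists when $m$ is odd, because the next cell is attached by degree $p$.

For $BP$ and even $m$, use the Thom isomorphism. The even $BP$-cohomology of a skeleton of $B\mathbb Z/p$ is generated by powers of the Euler class, and these extend. For $bo$ and $4\mid m$, argue likewise with the canonical line bundle.

For $bo$ and $m\equiv2\pmod4$, the cell $m+2$ is attached by $\eta$. So such a class exists only for $n=m+1$, and then the attaching map is null. ∎

## 4. Statement of results

**Theorem 4.1** (*Detection*). Let $k<s\le k'$. Suppose that the image of $b$ in $W_k^{s-1}S^n$ lifts to $W_kS^n$. Then $\beta$ detects a class $\bar\beta\in\pi_*X$ such that $u_n\alpha-\iota\bar\beta$ has $E$-Adams filtration at least $s$.

The case $s=k'$ is [B1, 5.1], in whose proof the words "permanent cycle" refer to the class $b$. The case $s=k+1$ assumes only that $\beta$ is a permanent cycle, and is Behrens' later formulation [B2, 6.1]. At the last corner the hypothesis is vacuous and $u_n\alpha=\iota\bar\beta$, which gives [B1, 5.2].

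Now assume $i<l$. For $m\le n$ consider the following condition.

> $(*_m)$ The bracket $\langle P_m^{n'}\rangle$ has degree $d\le r'$. If $d=r'<\infty$, then $P_m^{n'}$ has the extension property.

**Theorem 4.2** (*Differentials*). Suppose that $\langle P_n^{n'}\rangle$ has degree $d\le r'$.

1. Every $\beta\in R_E^{[k]}(\alpha)$ is a $d_j$-cycle for $j<r+d$.
2. Under $(*_n)$, the bracket $\langle P_n^{n'}\rangle(\beta')$ is defined and contains a permanent cycle representing $-d_{r+d}\beta$. Hence, in $E_{r+d}$,
$$-d_{r+d}R_E^{[k]}(\alpha)\subseteq\langle P_n^{n'}\rangle\big(R_E^{[k']}(\alpha)\big).$$

**Theorem 4.3** (*Compositions*). If $b$ lifts to $W_kS^n$, then $0\in Z_n$. If $0\in Z_m$, then the set $Z$ at the next lower cell is nonempty.

Let $m<n$, and let $z\in Z_m$ have image $\bar z\in\pi_*X$. Let $\beta,\beta'$ come from a lift that gives $z$.

1. The class $\beta$ is a permanent cycle. It detects a class $\bar\beta$ for which $\langle P_m^n\rangle(\bar\beta)$ is defined and contains $-\bar z$.
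2. Under $(*_m)$, the bracket $\langle P_m^{n'}\rangle(\beta')$ is defined on $E_{r'}$ and contains a permanent cycle detecting $\bar z$.

Thus, up to sign, the two brackets have a common element in $\pi_*X$.

**Remark 4.4.** These are [B1, 5.3 and 5.4], with the signs recorded. Behrens' lifted bracket amounts to extending $y$ to $P_n$, taking the boundary in $W_{k'}P_m^{n-1}$, and lifting it to the bottom cell. This is possible exactly when the extension continues to $P_{m+1}$, and up to sign it yields $Z_m$. He treats the first cell $m=-M$ at which this set has a nonzero element. As in his proof, $d$ is then the degree of $\langle P_m^{n'}\rangle$.

**Remark 4.5.** The second sentence of $(*_m)$ is absent from [B1]. When $d=r'$, the cells above $n'$ can contribute in filtration $k''=k'+d$, and both proofs there omit this contribution. Proposition 7.1 shows that [B1, 5.3] is false without some such hypothesis. We give no separate counterexample to [B1, 5.4]. By Lemma 3.2, the hypothesis is automatic for the three spectra to which [B1] applies the theorems.

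## 5. Proofs of the main theorems

*Proof of Theorem 4.1.* Let $\tilde\beta\in\pi_{t-1}W_kS^n$ be the given lift. By the definition of $b$, the class $f_n-\iota\tilde\beta$ vanishes in $W_k^{s-1}P_n$. It therefore comes from $W_sP_n$. Now map to $W_0P_n$. ∎

Let $\partial$ be the boundary map of $W_{k'}\to W_k\to W_k^{k'-1}$.

**Lemma 5.1.** We have $\partial b=-\delta y$ in $\pi_{t-2}W_{k'}S^n$.

*Proof.* The cofiber sequence
$$W_{k'}S^n\longrightarrow W_kS^n\cup W_{k'}P_n\longrightarrow W_k^{k'-1}S^n\vee W_{k'}P_{n+1}$$
has boundary map $(\partial,\delta)$. This vanishes on $(b,y)$, which is the image of $f_n$. ∎

**Lemma 5.2.** Let $m\le n$ and $z=\delta\tilde y\in Z_m$. If $\langle P_m^{n'}\rangle$ has degree $d\le r'$, then $z$ lifts to a class $\hat z\in\pi_{t-2}W_{k'+d}S^m$. Under $(*_m)$, we can choose $\hat z$ with leading term in $\langle P_m^{n'}\rangle(\beta')$.

*Proof.* Put
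$$K=P_{m+1}^{n'},\qquad L=P_{m+1},\qquad V=W_{k'}K\cup W_{k''}L,\qquad C=W_{k'}P_{m+1}^n.$$
Then $V$ is the homotopy pullback of
$$V/C\longrightarrow W_{k'}L/C\longleftarrow W_{k'}L.$$
By (2.1), $f_{n+1}$ is a class on the left, and $\tilde y$ is a class on the right. Both map to $y$, so they come from one class $v\in\pi_{t-1}V$. Its image $\gamma$ in $V/W_{k''}L=W_{k'}^{k''-1}K$ has top component $b'$. In particular, the bracket on $\beta'$ is defined.

By homotopy extension, we may represent $\delta$ by a map of pairs
$$(L,K)\longrightarrow(\Sigma^{m+1}W_e,\ \Sigma^{m+1}W_d)$$
with $e=0$, equal to $\tilde\delta$ on $K$. If $d\ge1$ and the extension property holds, we may take $e=1$. Indeed, a compression of $\delta|_K$ into $W_1$ is the same as an extension of the unit $S^m\to\Sigma^mE$ over $P_m^{n'}$, and likewise for $L$ and $P_m$.

Now $\delta$ carries the two pieces of $V$ into filtrations $k'+d$ and $k''+e\ge k'+d$. So $\hat z=\delta v$ is a lift of $z$ to $W_{k'+d}S^m$. Under $(*_m)$, the second piece lands in $W_{k'+d+1}$. The leading term of $\hat z$ is then that of $\tilde\delta_*\gamma$. ∎

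*Proof of Theorem 4.2.* Apply Lemma 5.2 with $m=n$ and $\tilde y=y$. By Lemma 5.1, $\partial b$ lifts to $-\hat z$ in filtration $k+r+d$. By the definition of the differentials, $\beta$ is a $d_j$-cycle for $j<r+d$, and the leading term of $\hat z$ represents $-d_{r+d}\beta$. This leading term is a permanent cycle, since it lifts to $\hat z$. ∎

*Proof of Theorem 4.3.* The first two assertions follow from Lemma 5.1 and exactness. Part (2) is Lemma 5.2.

For (1), write $z=\delta\tilde y$ and put $U=T_{m+1}^n\cup W_{k'}P_{m+1}$. The class $f_{m+1}-\tilde y$ vanishes in $U/T_{m+1}^n=W_{k'}P_{n+1}$. Hence
$$f_{m+1}=w+\tilde y\quad\text{for some }w\in\pi_{t-1}T_{m+1}^n.$$
The collapse $U\to W_k^{k'-1}S^n$ kills $\tilde y$, so the top component $\tilde\beta\in\pi_{t-1}W_kS^n$ of $w$ lifts $b$. Let $\bar\beta$ be its image in $\pi_*X$.

Map the displayed equation to $W_0P_{m+1}$ and apply $\delta$. The left side comes from $f_m$, so $\delta w=-\bar z$. (If $m>n_{i-1}$, then $T_m\subset W_kP_m$ and the same computation holds in $W_k$.) ∎

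## 6. Computation of $R(\alpha_i)$ at odd primes

In this section $p$ is odd and $i$ is any positive integer. Let $\alpha_i$ be the projection of $v_1^i\in\pi_{iq}V(0)$ to the top cell. Signs follow [B1, §15], where the top cell of $V(1)$ is oriented by $Q_1Q_0$.

**Theorem 6.1.** Suppose that $x\in\pi_{i(p+1)q}V(1)$ has Adams filtration at least $i$ and $BP$-Hurewicz image $v_2^i$. Let $\beta_i$ be its projection to the top cell. Then
$$(-1)^{i+1}\beta_i\in R(\alpha_i).$$

For $p=3$ and $i\equiv0,1,5\pmod9$, Behrens takes such classes $x$ from [O] and [BPe] and defines $\beta_i$ by them. We use the same existence input and do not reprove it. With it, Theorem 6.1 gives [B1, 15.7].

The spectrum $Y$ below, and the idea of using a vanishing line for it, are due to Mahowald and Ravenel [MR]. We do without the modified and algebraic filtered invariants, the lambda algebra, and the algebraic Atiyah–Hirzebruch spectral sequence of [B1].

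Put $c=-piq-1$. Let $Y$ be the pushout of
$$P_c\wedge V(0)\longleftarrow\Sigma^cV(0)\wedge V(0)\longrightarrow\Sigma^cV(0),$$
where the maps are induced by the bottom two cells of $P_c$ and by multiplication.

The standard basis of $H^*P_c$ satisfies
$$Q_0e_{jq-1}=e_{jq},\qquad Q_1e_{jq-1}=e_{(j+1)q},\qquad Q_2e_{jq-1}=e_{(j+p+1)q},$$
$$\mathcal P^1e_{jq-1}=-(j+1)e_{(j+1)q-1}.$$
Put $g_j=e_{jq-1}\otimes1$. Let $N_j\subset H^*(P_c\wedge V(0))$ be spanned by $g_j$, $Q_0g_j$, and all classes of degree at least $(j+1)q-1$. This is a submodule over the Steenrod algebra $A$, and $H^*Y=N_{-pi}$. The formulas show that $H^*Y$ is free over $E[Q_0,Q_1]$ on the $g_j$.

**Lemma 6.2.** The group $\operatorname{Ext}_A^{s,s+iq-1}(H^*Y,\mathbb F_p)$ vanishes for $s>i$ and has dimension at most one for $s=i$. Also $\pi_cY=\mathbb Z/p$, and $\pi_{c+j}Y=0$ for $0<j<pq-1$.

*Proof.* Filter $H^*Y$ with quotients $B=N_j/N_{j+p}$, where $p\mid j$. Each $B$ is generated by $g_j$ and has dimension $4p$. In degrees measured from $g_j$, it vanishes in degree $pq$ and above $pq+2$.

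There is a May filtration of $A$ whose associated graded is exterior on the $Q_a$ and truncated polynomial of height $p$ on the $\mathcal P_a^j$ [R, 3.2.5]. Give $B$ the quotient filtration. For degree reasons, every generator except $Q_0,Q_1,\mathcal P^1$ kills $\operatorname{gr}B$. By counting dimensions, $\operatorname{gr}B$ is free of rank one over the algebra generated by these three.

So the May spectral sequence of $B$, a module over that of $\mathbb F_p$, starts from
$$\mathbb F_p[v_2,v_3,\dots]\otimes E[h_{a,j}]\otimes\mathbb F_p[b_{a,j}],\qquad(a,j)\ne(1,0).$$
The first positive stem here is $pq-1$, which proves the last assertion.

Define the *excess* of bidegree $(s,t)$ to be $t-s-c-(p+1)qs$. The generators $h_{1,1}$, $h_{2,0}$, $v_2$ contribute $-q-1$, $-1$, $0$ to it. Every other generator contributes more than $q+2$, except $b_{1,1}$ at $p=3$, which contributes $2$.

Thus all classes have excess at least $-q-2$, and those from the higher quotients $B$ have positive excess. In stem $iq-1$ the excess is $(i-s)(p+1)q$. Hence nothing occurs for $s>i$. For $s=i$ only $v_2^i$ occurs, together with $h_{1,1}h_{2,0}b_{1,1}^3v_2^{i-8}$ when $p=3$ and $i\ge8$.

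To remove this last class, note that $h_{2,0}b_{1,1}^2v_2^{i-8}$ has excess $3$, while May differentials lower excess by $17$. It therefore represents a class $\omega\in\operatorname{Ext}_A(B,\mathbb F_3)$. The product $b_0\omega$ has excess $-19$, so it vanishes. Liulevicius' relation $h_1b_1=\pm h_2b_0$ [L] gives $h_1b_1\omega=0$, so the extra class is zero in $E_\infty$. ∎

By the last assertion of Lemma 6.2, the bottom cell of $Y$ extends to a map $\phi:\Sigma^cV(1)\to Y$. Let $u:\Sigma^{-1}V(0)\to Y$ be induced by $u_c$.

**Lemma 6.3.** We have $uv_1^i=(-1)^i\phi x$ in $\pi_{iq-1}Y$.

*Proof.* Let $\Lambda=E[Q_0,Q_1,Q_2]$. Restriction from $\operatorname{Ext}_A$ to $\operatorname{Ext}_\Lambda$ is the $BP\langle2\rangle$-Hurewicz map on $E_2$-terms. Since $H^*Y$ is free over $E[Q_0,Q_1]$ on odd classes, $\operatorname{Ext}_\Lambda(H^*Y,\mathbb F_p)$ is free over $\mathbb F_p[v_2]$ on the duals $g_j^*$.

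In the Koszul complex, the identity $Q_1g_j=Q_2g_{j-p}$ gives the relation $v_1g_j^*+v_2g_{j-p}^*=0$. Hence
$$v_1^ig_0^*=(-v_2)^ig_{-pi}^*\ne0.$$
Both classes in the lemma have filtration at least $i$, and their representatives in $\operatorname{Ext}_A^i$ restrict to the two sides of this equation. By Lemma 6.2, restriction is injective in this bidegree and there is no higher filtration. ∎

It remains to show that $\beta_i$ is nonzero on the relevant cell. We use the following standard facts.

- The image of $J$ in stem $jq-1$ is cyclic of order $p^{\nu_p(j)+1}$. It is detected by the complex $e$-invariant and maps isomorphically to the Adams–Novikov 1-line [A], [R, §5.3].
- The primitives of $BP_*/p$ are $\mathbb F_p[v_1]$ [R, 4.3.2].
- The class $\beta_i$ has Adams–Novikov filtration exactly 2 [MRW, 2.6].
- We have $KU_0P_{jq-1}^{j'q}=0$ and $KU_{-1}P_{jq-1}^{j'q}\cong\mathbb Z/p^{j'-j+1}$.

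**Lemma 6.4.** Let $m=-aq$ with $a>i$. Every class in the image of $\delta:\pi_{iq-1}P_{m+1}\to\pi_{iq-2}S^m$ has Adams–Novikov filtration at least 3.

*Proof.* Put $\nu=\nu_p(i)+1$, so $\nu<a$. Consider the Hurewicz map
$$h:\pi_{iq-1}P_{m+1}\to KU_{iq-1}P_{m+1}\cong\mathbb Z/p^\infty.$$
Filter $P_{m+1}$ by Moore spectra. The top term of a nonzero primitive in $BP_*P_{m+1}$ is a unit times a power of $v_1$, so it stays nonzero in $KU$-homology. Thus $\ker h$ has positive Adams–Novikov filtration. By sparseness this filtration is at least $q\ge4$.

The class $u_{m+1}$ lies on $P_{m+1}^0$, which is built from $a$ Moore spectra. It is therefore killed by $p^a$, and it generates $KU_{-1}P_{m+1}^0=\mathbb Z/p^a$. Let $\lambda$ be a topological generator of $\mathbb Z_p^\times$. Since $\psi^\lambda$ fixes this class, it acts on $KU_{iq-1}P_{m+1}$ by a scalar congruent to $\lambda^{i(p-1)}$ modulo $p^a$. So the image of $h$ has order at most $p^\nu$.

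It now suffices to find one class $w$ such that $h(w)$ has order $p^\nu$ and $\delta w$ has filtration at least 3. Write $p^au_m=\iota\zeta$ with $\zeta\in\pi_{aq-1}S^0$. Passing to cofibers extends $p^{a-\nu}u_{m+1}$ to a map
$$g:\Sigma^{-1}S^0/p^\nu\to P_{m+1},$$
with $\delta g$ equal to $\pm\zeta$ composed with the pinch map. The map $g$ is injective in $KU$-homology.

Let $\rho$ generate the image of $J$ in stem $iq-1$. By its $e$-invariant, a lift $\tilde\rho\in\pi_{iq}(S^0/p^\nu)$ has Hurewicz image of order $p^\nu$. Take $w=g\tilde\rho$, so that $\delta w=\pm\zeta\rho$.

Modulo filtration 2 we have $\zeta=J(\xi)$ for some $\xi\in\pi_{aq-1}SO$. Since $a>i$, the class $\rho$ desuspends to $S^{aq-1}$. Then $J(\xi)\rho=\pm J(\xi\circ\rho)=0$, because the even homotopy groups of $SO$ vanish at odd primes. Hence $\zeta\rho$ has filtration at least 3. ∎

*Proof of Theorem 6.1.* Put $m=(1-pi)q$. The projection $P_c\wedge V(0)\to P_m\wedge V(0)$ factors through $Y$. For dimensional reasons, its composite with $\phi$ factors through a map
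$$\Sigma^cV(1)\longrightarrow S^m\wedge V(0).\tag{6.1}$$
This map pulls the two cohomology generators back to $Q_1$ and $Q_0Q_1=-Q_1Q_0$. Its composite with the pinch map of $V(0)$ is therefore minus the projection to the top cell.

Lemma 6.3 now gives $u_m\alpha_i=(-1)^{i+1}\iota\beta_i$. This class vanishes in $P_{m+1}$. It is nonzero by Lemma 6.4 with $a=pi-1$. ∎

## 7. $V(0)$ resolutions

**Proposition 7.1.** For $p\ge5$ and $E=V(0)$, the containment in Theorem 4.2 can fail, with either sign, when $d=r'$.

*Proof.* Here every $W_s$ is $S^0$, the tower maps are $p$, and the spectral sequence is the Bockstein spectral sequence. Put $n=(1-p)q-1$ and $G=\pi_{q-1}(P_{n+1}\wedge V(0))$. The group $G$ has exponent $p$.

Section 6 with $i=1$ gives $u_{n+1}v_1=\iota\theta\ne0$ in $G$, where $\theta$ is the image of $-v_2$ under (6.1). Since $Q_2=[\mathcal P^p,Q_1]$ detects $v_2$, the operation $\mathcal P^p$ detects $\theta$. On the other hand, $H^{q-1}(P_{n+1}\wedge V(0))$ is spanned by $\mathcal P^1g_0$, so $\delta G$ has classical Adams filtration at least 2. Thus $\theta\notin\delta G$.

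Attach two cells to $V(0)$ to adjoin a class $\theta'$ with $p\theta'=\theta$, and call the result $X_1$. Let $\ell$ be the connective Adams summand, and put
$$X=X_1\vee\Sigma^q\ell\vee\Sigma^{(p-2)q-1}\ell/p^2,\qquad\alpha=(v_1,p^2,0)\in\pi_qX.$$
All computations below take place in $P_n$ and its subquotients, in a bounded range. So we may replace $\ell$ by a finite skeleton.

We claim that the corners are $(0,n)$, $(1,n+1)$, $(2,-1)$. The class $\alpha$ lifts to this staircase because $u_{n+1}v_1=p\,\iota\theta'$. The group $\pi_{q-1}(P_{n+1}\wedge X_1)$ contains $G$ with index $p$ and is generated by $G$ and $\iota\theta'$. Each corner is forced:

- If $u_nv_1$ were divisible by $p$, some $g+\iota\theta'$ with $g\in G$ would extend to $P_n$. Applying $\delta$ would give $\theta\in\delta G$.
- The class $u_{n+1}v_1$ is not divisible by $p^2$, since the group has exponent $p^2$.
- The class $u_{n+2}$ generates $\ell_{-1}P_{n+2}=\mathbb Z/p^{p-1}$. So any $w$ with $p^2w=p^2u_{n+2}$ is nonzero in $\ell_{-1}P_{-1}=\mathbb Z/p$.

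At the first corner $d=r'=1$, and the bracket is an isomorphism $E_1^1\to E_1^2$ respecting the summands. Consider the third summand.

For any lift, the Thom retraction $\ell\wedge P_{n+1}\to\ell\wedge S^{n+1}$ sends the tail to an element of $\pi_{2q}(\ell/p^2)=\mathbb Z/p^2$. This element is killed by $p$ and reduces to $\beta'$. So $\beta'=0$ on this summand.

However, $v_1^2$ on the bottom cell is divisible by $p^2$ in $\ell_{n+2q}P_n^{-1}=\mathbb Z/p^3$. Hence $v_1^2=\delta w$ for some $w\in(\ell/p^2)_*P_{n+1}^{-1}$. Place $w$ in $W_2$. Since $p^2w=0$, it gives the tail of a lift of $0$. For this lift, Lemma 5.1 gives $d_2\beta=-v_1^2$. This is nonzero in $E_2$, because $d_1$ vanishes for $\ell/p^2$. ∎
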